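\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Sequential compact spaces and $l$-equivalence]{Linear homeomorphisms of spaces $C_p(X)$ need not preserve sequentiality of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

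\begin{abstract}
A. V. Arhangel'skii asked whether a compact space $Y$ must be sequential if $C_p(Y)$ is homeomorphic to $C_p(X)$ for a sequential compact space $X$. O. Okunev obtained a positive answer under the assumption $2^{\mathfrak t}>\mathfrak c$.

We prove that in a ccc forcing extension there are a Fr\'echet--Urysohn compact space $X$ and a compact space $Y$ which is not even sequentially compact, such that $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic. Hence Arhangel'skii's problem is undecidable in ZFC, and so are its versions for uniform and for linear homeomorphisms.

We also show that if $\mathfrak p=\mathfrak h$ or $\mathfrak h<\mathfrak s$, then sequential compactness of compact spaces is not preserved by $l$-equivalence. This applies under CH and under Martin's Axiom, where sequentiality is preserved.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By a space we always mean a Tychonoff space. The symbol $C_p(X)$ stands for the vector space of continuous real functions on $X$ with the topology inherited from $\mathbb R^X$.

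\begin{definition}[see \cite{Arh90}, \cite{Arh92}]
Spaces $X$ and $Y$ are \emph{$l$-equivalent} (\emph{$u$-equivalent}, \emph{$t$-equivalent}) if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic (uniformly homeomorphic, homeomorphic, respectively).
\end{definition}

A space is \emph{sequential} if all its sequentially closed subsets are closed. It is \emph{Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence from that set. Fr\'echet--Urysohn spaces are sequential, sequential spaces have countable tightness, and sequential compact spaces are sequentially compact. \emph{Which of these convergence properties of a compact space $X$ can be recovered from $C_p(X)$?}

For two of them the answer is due to O. Okunev. Among compact spaces, the Fr\'echet--Urysohn property is not preserved by $l$-equivalence \cite{Ok90}, whereas tightness is preserved even by $t$-equivalence \cite{Ok02}. The intermediate property is the subject of the following problem of A. V. Arhangel'skii.

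\begin{problem}[\cite{Arh90}; see \cite{Ok02}]\label{prob:main}
Let $X$ and $Y$ be $t$-equivalent compact spaces. If $X$ is sequential, must $Y$ be sequential?
\end{problem}

Okunev gave a consistent answer.

\begin{theorem}[\cite{Ok02}]\label{th:Okunev}
Assume $2^{\mathfrak t}>\mathfrak c$. If $X$ and $Y$ are $t$-equivalent compact spaces and $X$ is sequential, then $Y$ is sequential.
\end{theorem}

The assumption follows from CH and from Martin's Axiom. It is used to conclude that a compact space covered by countably many sequential compact subspaces is sequential. A. Dow showed that this step cannot be made in ZFC.

\begin{theorem}[\cite{Dow}]\label{th:Dow}
It is consistent that the discrete space $\omega$ has a non-sequential compactification with a Fr\'echet--Urysohn remainder.
\end{theorem}

Theorem \ref{th:Dow} does not provide a homeomorphism of function spaces. To the best of our knowledge, it has remained open whether Theorem \ref{th:Okunev} holds in ZFC, even for $l$-equivalence. Our main result shows that it does not.

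\begin{theorem}\label{th:main}
Let $\kappa$ be an infinite regular cardinal with $\kappa^{\aleph_1}=\kappa$. In some ccc forcing extension, $\mathfrak c=\kappa$ and there are separable zero-dimensional compact spaces $X$ and $Y$ such that
\begin{enumerate}
\item $X$ and $Y$ are $l$-equivalent;
\item $X$ is Fr\'echet--Urysohn;
\item $Y$ is not sequentially compact, and hence is not sequential.
\end{enumerate}
\end{theorem}

One may take $\kappa=(2^{\aleph_1})^+$, so no large cardinals are involved. Thus Problem \ref{prob:main} is undecidable in ZFC, and the same is true for $u$-equivalence and $l$-equivalence (Corollary \ref{cor:indep}).

Section \ref{Averages} supplies the linear homeomorphism. We attach to each $n\in\omega$ a finite set $D_n$ and consider compactifications of $\omega\cup\bigcup_nD_n$ in which the value of every continuous function at $n$ is asymptotically equal to its average over $D_n$. In such a space, $\omega$ can be exchanged for a convergent sequence without changing the $l$-equivalence class. We also observe that $X$ in Theorem \ref{th:main} cannot be first countable (Proposition \ref{prop:first}).

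The required compactification is built in Sections \ref{Minimal} and \ref{Forcing}. Following Dow \cite{Dow}, we use P. Koszmider's $T$-algebras \cite{Kos}, which are minimally generated in the sense of S. Koppelberg \cite{Kop}, and we add convergent sequences by forcing. The new difficulty is that every sequence of points $d_n\in D_n$ must acquire a convergent subsequence, while no subsequence of $\omega$ may converge, although no clopen set distinguishes a large $n$ from most points of $D_n$. This is handled by Lemmas \ref{lem:split} and \ref{lem:trap}.

In Section \ref{Seqcomp} we turn to sequential compactness. Using Ramsey's theorem in place of forcing, we prove that it is not an $l$-invariant of compact spaces if $\mathfrak p=\mathfrak h$ or $\mathfrak h<\mathfrak s$ (Theorem \ref{th:seqcomp}).

For undefined terms we refer to \cite{Arh92} (function spaces), \cite{Blass} (the cardinals $\mathfrak p,\mathfrak t,\mathfrak h,\mathfrak s$) and \cite{Bau}, \cite{Kunen} (forcing).

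\section{Finite averages and $l$-equivalence of compact spaces}\label{Averages}

Fix pairwise disjoint sets $D_n$, $n\in\omega$, disjoint from $\omega$, with $|D_n|=2^n$. Put
\[
D=\bigcup_{n\in\omega}D_n,\qquad \Omega_n=\{n\}\cup D_n,\qquad \Omega=\omega\cup D.
\]
The sets $\Omega_n$ are called \emph{blocks}. For $a\subset\Omega$ let
\[
e_n(a)=2^{-n}\,\bigl|\{d\in D_n:\chi_a(d)\ne\chi_a(n)\}\bigr|.
\]
We call $a$ \emph{balanced} if $e_n(a)\to0$. Since $e_n(\Omega\setminus a)=e_n(a)$ and $e_n(a\cup b)\le e_n(a)+e_n(b)$, the balanced sets form an algebra containing all finite sets.

A \emph{balanced algebra} is an algebra $\B$ of balanced subsets of $\Omega$ which contains all finite sets. Its Stone space is denoted by $Y_\B$, and $[a]$ is the clopen set corresponding to $a\in\B$. We identify $\Omega$ with the dense set of isolated points of $Y_\B$, and put $K_\B=Y_\B\setminus\omega$. The set $D$ is dense in the compact space $K_\B$, because every infinite balanced set meets $D$.

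\begin{proposition}\label{prop:equiv}
For every balanced algebra $\B$, the spaces $Y_\B$ and $K_\B\oplus(\omega+1)$ are $l$-equivalent.
\end{proposition}

The proof is the usual factorization by means of an extension operator. For the relation between such operators and sequences of measures, see \cite{DP}.

\begin{proof}
For $f\in C_p(Y_\B)$ put
\[
\ell_n(f)=f(n)-2^{-n}\sum_{d\in D_n}f(d).
\]
We have $|\ell_n(\chi_{[a]})|=e_n(a)$ and $|\ell_n(f)|\le2\|f\|_\infty$. The functions $\chi_{[a]}$ span a uniformly dense subspace, so $\ell_n(f)\to0$ for every $f$. Give $c_0$ the topology of pointwise convergence and define a continuous linear map
\[
\Phi:C_p(Y_\B)\longrightarrow C_p(K_\B)\times c_0,\qquad \Phi(f)=\bigl(f\res K_\B,\ (\ell_n(f))_n\bigr).
\]
If $\Phi(f)=(g,z)$, then $f(n)=z_n+2^{-n}\sum_{d\in D_n}g(d)$. Hence $\Phi$ is a homeomorphic embedding.

Given any $(g,z)$, extend $g$ to a continuous function $f_0$ on $Y_\B$. Let $f_1$ vanish on $K_\B$, and let $f_1(n)=z_n-\ell_n(f_0)$. The points of $\omega$ are isolated and $f_1(n)\to0$, so $f_1$ is continuous. Moreover, $\Phi(f_0+f_1)=(g,z)$. Thus $\Phi$ is onto. Finally, $c_0$ is linearly homeomorphic to $C_p(\omega+1)$.
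\end{proof}

The next observation, which may well be folklore, holds in ZFC and marks a limit for Theorem \ref{th:main}. It rests on the decomposition of the dual of $C_p(X)$ according to the size of supports, used for instance in \cite[Section 3]{KL}.

\begin{proposition}\label{prop:first}
Let $X$ and $Y$ be compact, and let $\Psi:C_p(X)\longrightarrow C_p(Y)$ be a continuous linear surjection. If $X$ is first countable, then $Y$ is sequential.
\end{proposition}

\begin{proof}
The adjoint of $\Psi$ identifies $Y$ with a subspace of $L_p(X)\setminus\{0\}$, where $L_p(X)$ is the weak$^*$ dual of $C_p(X)$. Let $B_{n,j}$ be the image of $[-j,j]^n\times X^n$ under the map $q(c,x)=\sum_ic_i\delta_{x_i}$, and let $B_{0,j}=\{0\}$. These sets are compact and sequential, and they cover $L_p(X)$.

Let $C\subset Y$ be countably infinite and let $F$ be the set of its accumulation points. By the Baire theorem, there is a least $n\ge1$ such that some $B_{n,j}$ contains a nonempty relatively open set $U\subset F$. By the same theorem, there is $\nu\in U\setminus\bigcup_iB_{n-1,i}$. The fiber $q^{-1}(\nu)$ is finite, so its complement in $[-j,j]^n\times X^n$ is $\sigma$-compact. Hence $\nu$ is a $G_\delta$-point of $B_{n,j}$, of $F$, and of the compact space $F\cup C$. Consequently, a one-to-one sequence from $C$ converges to $\nu$. Thus $Y$ is sequentially compact.

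It follows that a sequentially closed set $A\subset Y$ is countably compact. It is also $\sigma$-compact, because each $A\cap B_{n,j}$ is closed. Therefore $A$ is compact.
\end{proof}

\section{Balanced sets and minimal extensions of algebras}\label{Minimal}

We regard the tree $2^{\le\omega_1}$ as disjoint from $\Omega$. The length of $x\in2^{\le\omega_1}$ is denoted by $|x|$. For $\alpha<|x|$ let
\[
x^\alpha=(x\res\alpha)^\frown(1-x(\alpha)),\qquad\text{and put}\qquad P_x=D\cup\{x^\alpha:\alpha<|x|\}.
\]
A set $s\subset P_x$ is \emph{$m$-thin} if it is finite and $|s\cap D_n|\le m$ for every $n$. \emph{Thin} means $1$-thin.

A \emph{labelling} is a family $(a_t)_{t\in T}$ of subsets of $\Omega$, where $T\subset2^{<\omega_1}$ is closed under initial segments. Let $\widehat T$ consist of those $x\in2^{\le\omega_1}$ whose proper initial segments all lie in $T$. For $x\in\widehat T$ and $\alpha<|x|$ put
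\[
a^x_\alpha=\begin{cases}a_{x\res\alpha}&\text{if }x(\alpha)=1,\\ \Omega\setminus a_{x\res\alpha}&\text{if }x(\alpha)=0.\end{cases}
\]
We associate three families with $x\in\widehat T$:
\begin{itemize}
\item $\U_x$ consists of all finite intersections of cofinite subsets of $\Omega$ and sets $a^x_\alpha$, $\alpha<|x|$;
\item $\B_x$ is the algebra generated by $\U_x$;
\item $\I_x$ consists of the members of $\B_x$ which are disjoint from some member of $\U_x$.
\end{itemize}
If $|x|<\omega_1$, these families are countable.

\begin{definition}
A labelling is \emph{admissible} if for every $t\in T$:
\begin{enumerate}
\item[(A1)] $a_t$ is balanced;
\item[(A2)] $a_t\cap b\in\B_t$ for every $b\in\I_t$;
\item[(A3)] both $a_t$ and $\Omega\setminus a_t$ meet $u\cap\omega$ for every $u\in\U_t$.
\end{enumerate}
\end{definition}

For an admissible labelling we have
\begin{equation}\label{eq:meets}
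u\cap\omega\ne\emptyset\quad\text{for all }x\in\widehat T\text{ and }u\in\U_x.
\end{equation}
This follows by applying (A3) at the largest index $\alpha$ used in $u$.

For $u\subset\Omega$ define
\[
u^+=u\cup\{r\in\widehat T:u\text{ contains a member of }\U_r\}.
\]
Whether $r\in u^+$ depends only on $u$ and the labels below $r$, so it does not change when the labelling is extended. Note that $(u\cap v)^+=u^+\cap v^+$. Also, $x^\alpha\in u^+$ for $u\in\U_{x\res\alpha}$ and for $u=\Omega\setminus a^x_\alpha$, while $x^\alpha\notin(a^x_\alpha)^+$.

Condition (A2) expresses minimality. The following description of the Stone space comes from \cite{Kos} and \cite{Dow}; we verify it in our notation.

\begin{lemma}\label{lem:stone}
Let $(a_t)_{t\in2^{<\omega_1}}$ be admissible, and let $\B$ be the balanced algebra generated by the labels and the finite sets.
\begin{enumerate}
\item For each $x\in2^{\omega_1}$, the family $\U_x$ is a base of a free ultrafilter on $\B$. Every free ultrafilter arises from exactly one $x$. Thus we may write $Y_\B=\Omega\cup2^{\omega_1}$.
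\item For $x\in2^{\omega_1}$ define $\pi_x:K_\B\setminus\{x\}\to P_x$ as follows: $\pi_x(d)=d$ for $d\in D$, and $\pi_x(y)=x^\alpha$ if $y\in2^{\omega_1}$ extends $x^\alpha$. Then for every $u\in\U_x$ and $p\in K_\B\setminus\{x\}$ we have $p\in[u]$ if and only if $\pi_x(p)\in u^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $\U_r$ \emph{decides} $b$ if $b$ contains, or is disjoint from, a member of $\U_r$. Clearly $\U_r$ decides every member of $\B_r$.

Fix $z\in2^{\omega_1}$ and $\alpha<\omega_1$. The sets $b\subset\Omega$ with $b\setminus a^z_\alpha\in\B_{z\res(\alpha+1)}$ form an algebra containing $\B_{z\res(\alpha+1)}$. If this algebra contains $\B_{z\res\beta}$, where $\beta>\alpha$, then by (A2) it contains $a_{z\res\beta}\setminus a^z_\alpha$, and hence $a_{z\res\beta}$. By induction it contains $\B_z$. Since $\B_{z\res(\alpha+1)}=\B_{z^\alpha}$ and $\Omega\setminus a^z_\alpha\in\U_{z^\alpha}$, we obtain:
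\begin{equation}\label{eq:decides}
\U_{z^\alpha}\text{ decides every member of }\B_z.
\end{equation}

Each $x\in2^{\omega_1}$ either equals $z$ or extends some $z^\alpha$. Hence $\U_x$ decides all generators of $\B$, and by \eqref{eq:meets} it is a base of a free ultrafilter. Conversely, a free ultrafilter $p$ determines, by recursion on $\alpha$, a unique $x$ with $a^x_\alpha\in p$ for all $\alpha$. This proves (1). Item (2) follows from \eqref{eq:decides} with $z=x$.
\end{proof}

Generic minimal extensions were studied in \cite{Kos}. We need a version in which the new set is balanced and nevertheless treats a point of $\omega$ and an $m$-thin set independently.

\begin{lemma}\label{lem:split}
In a model $M$ of ZFC, let an admissible labelling of $T$ be given, and let $t\in\widehat T\setminus T$ have countable length. There is a countable poset $\QQ_t\in M$ which adds a set $a_t$ satisfying {\rm(A1)--(A3)} and the following condition.
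\begin{enumerate}
\item[{\rm(G)}] Let $m\in\omega$, and let $F\in M$ be a set of pairs $(k,s)$, where $k\in\omega$ and $s\subset P_t$ is $m$-thin. Suppose that for every $u\in\U_t$ there is $(k,s)\in F$ with $\{k\}\cup s\subset u^+$. Then for all $v_0,v_1\in\{a_t,\Omega\setminus a_t\}$ there is $(k,s)\in F$ with $k\in v_0$ and $s\subset v_1^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition is a triple $(b,c,h)$, where $b,c\in\I_t$, $c\subset b$, and $h$ is an eventually constant sequence of rationals in $(0,1]$ with $e_n(c)\le h(n)$ for every $n$. Put
\[
(b',c',h')\le(b,c,h)\quad\text{if}\quad b'\supset b,\quad c'\cap b=c,\quad h'\le h.
\]
Let $a_t$ be the union of the sets $c$ occurring in the generic filter. Then $(b,c,h)$ forces $a_t\cap b=c$.

Any member of $\I_t$ can be added to $b$ without changing $c$ or $h$. This gives (A2). Applied to the blocks, it also shows that $(b,c,h)$ forces $e_n(a_t)\le h(n)$ for all $n$. Since $c$ is balanced, the eventual value of $h$ can be made arbitrarily small by extending the condition. This gives (A1).

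To prove (G), fix $m$, $F$ and a condition $(b,c,h)$, and specify which of $v_0,v_1$ are to equal $a_t$. Write the eventual value of $h$ as $5\varepsilon$. Choose $n_0$ such that for all $n\ge n_0$,
\[
h(n)=5\varepsilon\quad\text{and}\quad\max\{e_n(b),\,e_n(c),\,m2^{-n}\}\le\varepsilon.
\]
Take $u\in\U_t$ disjoint from $b\cup\bigcup_{n<n_0}\Omega_n$, and take $(k,s)\in F$ with $\{k\}\cup s\subset u^+$. Then $k\ge n_0$ and $k\notin b$. The set
\[
u\cap\bigcup\{\Omega\setminus a^t_\alpha:t^\alpha\in s\}
\]
belongs to $\I_t$ and is balanced. By removing finitely many blocks from it we obtain $w\in\I_t$ such that $w\cap\Omega_k=\emptyset$, $s\setminus D\subset w^+$, and $e_n(w)\le\varepsilon$ for all $n$. Put
\[
w_0=\Omega_k\setminus(b\cup s),\qquad w_1=w\cup(s\cap D).
\]
The sets $b,w_0,w_1$ are pairwise disjoint members of $\I_t$, with $k\in w_0$ and $s\subset w_1^+$. Both $w_0$ and $w_1$ miss $\Omega_n$ for $n<n_0$. For $n\ge n_0$ we have $e_n(w_1)\le\varepsilon+m2^{-n}\le2\varepsilon$. Also $e_k(w_0)\le e_k(b)+m2^{-k}\le2\varepsilon$, and $e_n(w_0)=0$ for $n\ne k$.

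Let $c'$ be the union of $c$ and those $w_i$ for which $v_i$ is to equal $a_t$. By these estimates, $(b\cup w_0\cup w_1,c',h)$ is a condition. It extends $(b,c,h)$ and forces $w_i\subset v_i$ for $i=0,1$. Hence (G) holds by density.

Finally, by \eqref{eq:meets} we may apply (G) to $F=(u\cap\omega)\times\{\emptyset\}$ for any $u\in\U_t$. This gives (A3).
\end{proof}

\section{Fr\'echet--Urysohn compact spaces and ccc forcing}\label{Forcing}

\begin{theorem}\label{th:forcing}
Let $\kappa$ be an infinite regular cardinal with $\kappa^{\aleph_1}=\kappa$. In some ccc extension, $\mathfrak c=\kappa$ and there is a balanced algebra $\B$ such that $K_\B$ is Fr\'echet--Urysohn and no infinite subset of $\omega$ converges in $Y_\B$.
\end{theorem}

Theorem \ref{th:main} follows by Proposition \ref{prop:equiv}, with $X=K_\B\oplus(\omega+1)$ and $Y=Y_\B$. We first describe the extension and then establish four lemmas about it.

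Convergent sequences will be added by a Mathias-type poset. Suppose that $T$ carries an admissible labelling, $x\in\widehat T\cap2^{\omega_1}$, and $S\subset P_x$. We say that $S$ \emph{clusters at $x$} if $S\cap u^+\ne\emptyset$ for every $u\in\U_x$. For a countable $S$ which clusters at $x$, let $\MM(x,S)$ consist of the pairs $(s,u)$ with $s\subset S$ thin and $u\in\U_x$. Put
\[
(s',u')\le(s,u)\quad\text{if}\quad s'\supset s,\quad u'\subset u,\quad s'\setminus s\subset u^+.
\]
This poset is $\sigma$-centered and has size at most $\aleph_1$.

Let $C$ be the union of the first coordinates in a generic filter. Then
\begin{equation}\label{eq:conv}
C\subset S\text{ is infinite, and }C\setminus u^+\text{ is finite for every }u\in\U_x.
\end{equation}
The second assertion is immediate by density. For the first, given $(s,u)$, shrink $u$ to a set $u'\in\U_x$ which misses all blocks meeting $s$ and is contained in $a^x_\alpha$ whenever $x^\alpha\in s$. Any point of $S\cap(u')^+$ lies outside $s$ and can be added to $s$.

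We define a finite support iteration $(\PP_\xi)_{\xi\le\kappa}$, and write $V_\xi$ for the intermediate extensions. Along with it we build admissible labellings in $V_\xi$ with increasing domains $T_\xi$. We start with $T_0=\emptyset$ and take unions at limits. At stage $\xi$ a bookkeeping function offers an object of $V_\xi$, and we proceed as follows.
\begin{enumerate}
\item[(i)] If the object is a node $t\in\widehat{T_\xi}\setminus T_\xi$ of countable length, we force with $\QQ_t$, put $T_{\xi+1}=T_\xi\cup\{t\}$, and label $t$ by the generic set $a_t$.
\item[(ii)] If the object is a pair $(x,S)$, where $x\in\widehat{T_\xi}\cap2^{\omega_1}$ and $S\subset P_x$ is countable and clusters at $x$, we force with $\MM(x,S)$.
\item[(iii)] Otherwise we add a Cohen real.
\end{enumerate}
In cases (ii) and (iii), $T_{\xi+1}=T_\xi$.

The iterands are ccc and have size at most $\aleph_1$, and $\kappa=\kappa^{\aleph_1}$ is regular. By the usual counting of names, $\mathfrak c=\kappa$ in $V_\kappa$, and we can arrange that each of the following objects of $V_\kappa$ is offered at cofinally many stages: every $t\in2^{<\omega_1}$, and every pair $(x,S)$ with $x\in2^{\omega_1}$ and $S\subset P_x$ countable.

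For $\eta\le\xi$, the quotient forcing leading from $V_\eta$ to $V_\xi$ is a finite support iteration of $\sigma$-centered posets. Therefore it has \emph{property K}: every $\omega_1$-sequence of conditions has an uncountable subsequence of pairwise compatible conditions (see \cite{Bau}, \cite{KT}).

From now on we work in $V_\kappa$ unless stated otherwise. By induction on length, every $t\in2^{<\omega_1}$ is labelled at some stage $\sigma(t)<\kappa$, and $t\in V_{\sigma(t)}$. Let $\B$ be the resulting algebra from Lemma \ref{lem:stone}. For $x\in2^{\omega_1}$ the map $\alpha\mapsto\sigma(x\res\alpha)$ is strictly increasing. Hence
\[
\lambda(x)=\sup_{\alpha<\omega_1}\sigma(x\res\alpha)
\]
is less than $\kappa$ and has cofinality $\omega_1$. For $\eta\le\kappa$, let $x[\eta]$ be the restriction of $x$ to $\{\alpha:\sigma(x\res\alpha)<\eta\}$. Thus $x[\eta]$ has countable length if $\eta<\lambda(x)$, and $x[\eta]=x$ otherwise.

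The first lemma is a well-known consequence of property K.

\begin{lemma}\label{lem:branch}
Every $x\in2^{\omega_1}$ belongs to $V_{\lambda(x)}$.
\end{lemma}

\begin{proof}
All proper initial segments of $x$ belong to $V_{\lambda(x)}$. Work in that model, and suppose that a condition $p$ of the quotient forces $\dot x$ to be a new element of $2^{\omega_1}$ whose proper initial segments are old. Choose $p_\alpha\le p$ deciding $\dot x\res\alpha$. Uncountably many $p_\alpha$ are pairwise compatible, and the values decided by them have a union $z\in2^{\omega_1}$. Since $p\Vdash\dot x\ne z$, by ccc there is $\gamma<\omega_1$ such that $p\Vdash\dot x\res\gamma\ne z\res\gamma$. Any of the selected conditions $p_\alpha$ with $\alpha\ge\gamma$ contradicts this.
\end{proof}

Consequently, $\U_x$, $P_x$, and the relation $r\in u^+$ for $r\in P_x$ and $u\in\U_x$, belong to $V_{\lambda(x)}$ and do not change afterwards.

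The next notion records how a point of $\omega$ may depend on finitely many stems of conditions in posets of type (ii).

\begin{definition}
Let $m\ge0$ and $x_0,\dots,x_m\in2^{\le\omega_1}$, with repetitions allowed. A \emph{test} for $(x_0,\dots,x_m)$ is a countable set $E$ of tuples $(k,s_1,\dots,s_m)$, where $k\in\omega$ and each $s_i\subset P_{x_i}$ is thin, with the following property. Whenever $u_i\in\U_{x_i}$ for $0\le i\le m$, some tuple in $E$ satisfies
\begin{equation}\label{eq:test}
k\in u_0\quad\text{and}\quad s_i\subset u_i^+\quad(1\le i\le m).
\end{equation}
\end{definition}

By \eqref{eq:meets}, the set $\omega\times\{\emptyset\}^m$ is always a test. In the following lemma it is essential that no restriction is placed on $x_0$.

\begin{lemma}\label{lem:persist}
Let $x_0,\dots,x_m\in2^{\omega_1}$ and $\eta<\kappa$. Assume that for $1\le i,j\le m$ the equality $x_i[\eta]=x_j[\eta]$ implies $x_i=x_j$. If $E\in V_\eta$ is a test for $(x_0[\eta],\dots,x_m[\eta])$, then $E$ is a test for $(x_0,\dots,x_m)$.
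\end{lemma}

\begin{proof}
We show by induction on $\zeta\in[\eta,\kappa]$ that $E$ is a test for $(x_0[\zeta],\dots,x_m[\zeta])$. Limit steps are immediate, because \eqref{eq:test} involves finitely many labels.

Nothing changes from $\zeta$ to $\zeta+1$ unless stage $\zeta$ labels a node $t$ for which $J=\{i\le m:x_i[\zeta]=t\}$ is nonempty. In that case $x_i[\zeta+1]=x_i\res(|t|+1)$ for $i\in J$, and $x_i[\zeta+1]=x_i[\zeta]$ for $i\notin J$. By the assumption, the branches $x_i$ with $i\in J\setminus\{0\}$ coincide. Let $v_1$ be their common set $a^{x_i}_{|t|}$, and let $v_0=a^{x_0}_{|t|}$ if $0\in J$. If $v_0$ or $v_1$ is left undefined, take it to be $a_t$.

Fix $u_i\in\U_{x_i[\zeta]}$ for $0\le i\le m$, and let $E'$ consist of the tuples in $E$ satisfying \eqref{eq:test}. Then $E'\in V_\zeta$. We have to find a tuple in $E'$ with $s_i\subset v_1^+$ for $i\in J\setminus\{0\}$, and with $k\in v_0$ if $0\in J$. Let $F\in V_\zeta$ consist of all pairs
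\[
\Bigl(k',\ \bigcup_{i\in J\setminus\{0\}}s_i\Bigr),\qquad(k,s_1,\dots,s_m)\in E',
\]
where $k'=k$ if $0\in J$, and $k'\in\omega$ is arbitrary otherwise. The second coordinates are $m$-thin subsets of $P_t$. Given $u\in\U_t$, apply the induction hypothesis with $u_i\cap u$ in place of $u_i$ for $i\in J$. Together with \eqref{eq:meets}, this shows that $F$ satisfies the hypothesis of (G). The conclusion of (G) provides the required tuple.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $x\in2^{\omega_1}$ and let $I\subset\omega_1$ be uncountable. Then for some $\delta<\omega_1$ the set $\{x^\alpha:\alpha\in I\cap\delta\}$ clusters at $x$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(x)$. Assume first that $I\in V_\lambda$, and fix a $\PP_\lambda$-name $\dot I$ for it. For each $\alpha$ fix a maximal antichain deciding whether $\alpha\in\dot I$. It is countable, so it is contained in $\PP_{f(\alpha)}$ for some $f(\alpha)<\lambda$. By closing off, find a limit ordinal $\delta<\omega_1$ such that $I\cap\delta$ is cofinal in $\delta$ and $f(\alpha)\le\sigma(x\res\delta)$ for all $\alpha<\delta$.

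Let $\eta=\sigma(x\res\delta)$. Both $I\cap\delta$ and $x[\eta]=x\res\delta$ belong to $V_\eta$. Hence so does
\[
E=\{(k,\{x^\alpha\}):k\in\omega,\ \alpha\in I\cap\delta\}.
\]
Every $u\in\U_{x\res\delta}$ lies in $\U_{x\res\alpha}$ for some $\alpha\in I\cap\delta$, and then $x^\alpha\in u^+$. So $E$ is a test for $(x[\eta],x[\eta])$. By Lemma \ref{lem:persist} it is a test for $(x,x)$, as required.

For the general case, work in $V_\lambda$ and suppose that a condition $p$ of the quotient forces $\dot I$ to be a counterexample. For uncountably many $\beta$ there are $p_\beta\le p$ and $u_\beta\in\U_x$ such that $p_\beta$ forces
\[
\beta\in\dot I\quad\text{and}\quad x^\alpha\notin u_\beta^+\ \text{ for all }\alpha\in\dot I\cap\beta.
\]
Choose an uncountable set $I'$ of such $\beta$ for which the conditions $p_\beta$ are pairwise compatible. Then $x^\alpha\notin u_\beta^+$ for all $\alpha<\beta$ in $I'$. So $I'\in V_\lambda$ is a counterexample, contrary to the first part of the proof.
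\end{proof}

Let $E$ be a test for a tuple $\bar x=(x_0,\dots,x_m)$ of elements of $2^{\omega_1}$. We say that $\bar u=(u_1,\dots,u_m)\in\prod_{i=1}^m\U_{x_i}$ \emph{traps} an ordinal $\alpha<\omega_1$ for $E$ if every $(k,s_1,\dots,s_m)\in E$ satisfies
\[
s_i\subset u_i^+\ \text{ for all }1\le i\le m\quad\Longrightarrow\quad k\in a^{x_0}_\alpha.
\]
Let $\Tr(E)$ be the set of ordinals trapped by some $\bar u$; the tuple $\bar x$ will be clear from the context. If $\lambda(x_i)\le\eta$ for all $i$ and $E\in V_\eta$, then being a test and the set $\Tr(E)$ are absolute between $V_\eta$ and $V_\kappa$.

The next lemma is the main step. Its case of countable cofinality follows the pattern of the preservation argument of J. Baumgartner and P. Dordal \cite{BD}.

\begin{lemma}\label{lem:trap}
If $E$ is a test for a tuple $\bar x=(x_0,\dots,x_m)$ of elements of $2^{\omega_1}$, then $\Tr(E)$ is countable.
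\end{lemma}

\begin{proof}
By induction on $\xi\le\kappa$ we prove the assertion simultaneously for all $m$, all $\bar x$ with $\max_i\lambda(x_i)\le\xi$, and all tests $E\in V_\xi$. For $\xi=0$ there is nothing to prove.

In Cases 1 and 2 below we have $\max_i\lambda(x_i)<\xi$, since each $\lambda(x_i)$ has cofinality $\omega_1$. In these cases we suppose that $\Tr(E)$ is uncountable. We use a name $\dot E$ for $E$ over an earlier model containing $\bar x$ and its labels, and we may assume that every condition forces $\dot E$ to be a test for $\bar x$. For each $\alpha\in\Tr(E)$ we choose a tuple $\bar u^\alpha$ and a condition $p_\alpha$ in the generic filter which forces that $\bar u^\alpha$ traps $\alpha$ for $\dot E$.

\smallskip
\noindent\emph{Case 1: $\cf\xi=\omega$, or $\xi=\eta+1$ and stage $\eta$ is of type {\rm(i)} or {\rm(iii)}.}
If $\cf\xi=\omega$, then uncountably many $p_\alpha$ have their supports below a single $\eta<\xi$ with $\eta\ge\max_i\lambda(x_i)$. Over $V_\eta$, the corresponding statements are forced by the trivial condition of the quotient. If $\xi=\eta+1$, we work over $V_\eta$; the last iterand is countable, so uncountably many $p_\alpha$ coincide. In both situations there is a condition $p$ of the quotient over $V_\eta$ for which the set
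\[
I=\{\alpha:\text{for some }\bar u,\ p\text{ forces that }\bar u\text{ traps }\alpha\text{ for }\dot E\}\in V_\eta
\]
is uncountable. In $V_\eta$ put
\[
E^*=\{e:\text{some }q\le p\text{ forces }e\in\dot E\}.
\]
This set is countable by ccc. It is a test for $\bar x$, because $p\Vdash\dot E\subset E^*$. By the definition of $E^*$ we have $I\subset\Tr(E^*)$, which contradicts the induction hypothesis.

\smallskip
\noindent\emph{Case 2: $\xi=\eta+1$ and the last iterand is $\MM(z,S)$.}
Here $\lambda(z)\le\eta$. Work over $V_\eta$. Uncountably many $p_\alpha$ have the same first coordinate $s$. Hence the set $I\in V_\eta$ of those $\alpha$ for which there are $u$ and $\bar u$ with
\begin{equation}\label{eq:forces}
(s,u)\Vdash\bar u\text{ traps }\alpha\text{ for }\dot E
\end{equation}
is uncountable. Let $E^*\in V_\eta$ consist of all tuples $(k,s_1,\dots,s_m,s'\setminus s)$ such that $s'\supset s$ and some condition $(s',u')$ forces $(k,s_1,\dots,s_m)\in\dot E$. It is countable, since $S$ is countable and the poset is ccc.

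The set $E^*$ is a test for $(x_0,\dots,x_m,z)$. Indeed, let $u_i\in\U_{x_i}$ and $u\in\U_z$. Some $(s',u')\le(s,u)$ forces a particular tuple satisfying \eqref{eq:test} into $\dot E$, and $s'\setminus s$ is a thin subset of $P_z\cap u^+$.

Now let $\alpha,u,\bar u$ satisfy \eqref{eq:forces}. Consider a tuple of $E^*$, witnessed by $(s',u')$, such that $s_i\subset u_i^+$ for $1\le i\le m$ and $s'\setminus s\subset u^+$. The condition $(s',u\cap u')$ extends both $(s,u)$ and $(s',u')$, so $k\in a^{x_0}_\alpha$. Thus $(u_1,\dots,u_m,u)$ traps $\alpha$ for $E^*$. Again $I\subset\Tr(E^*)$, a contradiction.

\smallskip
\noindent\emph{Case 3: $\cf\xi>\omega$.}
The set $E$ is hereditarily countable, so by ccc it appears before stage $\xi$. Choose $\eta<\xi$ so large that:
\begin{itemize}
\item $E\in V_\eta$, and $s_i\subset P_{x_i[\eta]}$ for all tuples in $E$ and all $1\le i\le m$;
\item $\lambda(x_i)\le\eta$ whenever $\lambda(x_i)<\xi$;
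\item $x_i[\eta]\ne x_j[\eta]$ whenever $x_i\ne x_j$.
\end{itemize}
In particular, $E$ is a test for $(x_0[\eta],\dots,x_m[\eta])$.

Suppose first that $\lambda(x_0)=\xi$. Then $\gamma=|x_0[\eta]|$ is countable. Given $\alpha\ge\gamma$, choose $y\in2^{\omega_1}$ extending $(x_0)^\alpha$. Since $y[\eta]=x_0[\eta]$, Lemma \ref{lem:persist} shows that $E$ is a test for $(y,x_1,\dots,x_m)$. As $\Omega\setminus a^{x_0}_\alpha\in\U_y$, no tuple traps $\alpha$. Hence $\Tr(E)\subset\gamma$.

Suppose now that $\lambda(x_0)\le\eta$. After renumbering, there is $l\le m$ such that $\lambda(x_i)\le\eta$ for $i\le l$ and $\lambda(x_i)=\xi$ for $i>l$. For
\[
\bar v=(v_{l+1},\dots,v_m)\in\prod_{i>l}\U_{x_i[\eta]},
\]
let $E_{\bar v}$ consist of the tuples $(k,s_1,\dots,s_l)$ which extend to a tuple in $E$ with $s_i\subset v_i^+$ for all $i>l$. Then $E_{\bar v}\in V_\eta$ is a test for $(x_0,\dots,x_l)$. There are only countably many $\bar v$. By the induction hypothesis, $R=\bigcup_{\bar v}\Tr(E_{\bar v})$ is countable. We claim that $\Tr(E)\subset R$.

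Fix $\alpha\in\omega_1\setminus R$ and $u_i\in\U_{x_i}$, $1\le i\le m$. Let $E'$ consist of all tuples $(k',s_{l+1},\dots,s_m)$, where $k'\in\omega$ is arbitrary and there is $(k,s_1,\dots,s_m)\in E$ with
\begin{equation}\label{eq:escape}
k\notin a^{x_0}_\alpha\quad\text{and}\quad s_i\subset u_i^+\quad(1\le i\le l).
\end{equation}
All parameters of this definition lie in $V_\eta$, so $E'\in V_\eta$. The tuple $(u_1,\dots,u_l)$ does not trap $\alpha$ for any $E_{\bar v}$. Together with \eqref{eq:meets}, this says that $E'$ is a test for $(x_0[\eta],x_{l+1}[\eta],\dots,x_m[\eta])$. By Lemma \ref{lem:persist}, it is a test for $(x_0,x_{l+1},\dots,x_m)$. Therefore some tuple in $E$ satisfies \eqref{eq:escape} and also $s_i\subset u_i^+$ for $i>l$. Thus $(u_1,\dots,u_m)$ does not trap $\alpha$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forcing}]
Suppose that an infinite set $A\subset\omega$ converges in $Y_\B$. By Lemma \ref{lem:stone}, its limit is some $x\in2^{\omega_1}$, and $A\setminus a^x_\alpha$ is finite for every $\alpha$. Hence some cofinite subset $E$ of $A$ is contained in $a^x_\alpha$ for uncountably many $\alpha$. Then $E$ is a test for $(x)$, with $m=0$, and $\Tr(E)$ is uncountable. This contradicts Lemma \ref{lem:trap}.

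It remains to show that $K_\B$ is Fr\'echet--Urysohn. Let $A\subset K_\B$ and $x\in\overline A\setminus A$. Then $x\in2^{\omega_1}$, and $\pi_x(A)$ clusters at $x$ by Lemma \ref{lem:stone}(2). Some countable $S\subset\pi_x(A)$ clusters at $x$: this is trivial if $\pi_x(A)$ is countable, and follows from Lemma \ref{lem:tight} otherwise.

The pair $(x,S)$ is offered at a stage $\xi\ge\lambda(x)$, and at that stage we force with $\MM(x,S)$. We obtain a set $C\subset S$ satisfying \eqref{eq:conv}. This remains true in $V_\kappa$, since $\U_x$ does not change. For each $r\in C$ choose a point of $A$ which $\pi_x$ maps to $r$. By Lemma \ref{lem:stone}, the chosen points form a sequence converging to $x$.
\end{proof}

Theorems \ref{th:Okunev} and \ref{th:main} together settle Problem \ref{prob:main}.

\begin{corollary}\label{cor:indep}
For each $\rho\in\{l,u,t\}$, the statement ``every compact space which is $\rho$-equivalent to a sequential compact space is sequential'' is independent of ZFC.
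\end{corollary}

The same example applies to Banach spaces.

\begin{corollary}
It is consistent that there is a Fr\'echet--Urysohn compact space $X$ for which the Banach space $C(X)$ is isomorphic to $C(Y)$, where $Y$ is compact and not sequentially compact.
\end{corollary}

\begin{proof}
By the closed graph theorem, the linear homeomorphism given by Theorem \ref{th:main} is an isomorphism of Banach spaces.
\end{proof}

Our construction does not start from an arbitrary space as in Theorem \ref{th:Dow}, which leaves the following question.

\begin{problem}
Suppose that some non-sequential compact space is a countable union of sequential compact subspaces. Does it follow that sequentiality of compact spaces is not preserved by $l$-equivalence?
\end{problem}

\section{Sequential compactness vs $l$-equivalence}\label{Seqcomp}

For sequential compactness, counterexamples exist also in models where Theorem \ref{th:Okunev} applies. Recall that $\mathfrak p\le\mathfrak h\le\mathfrak s$.

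\begin{theorem}\label{th:seqcomp}
Assume that $\mathfrak p=\mathfrak h$ or $\mathfrak h<\mathfrak s$. Then there are $l$-equivalent compact spaces $X$ and $Y$ such that $X$ is sequentially compact and $Y$ is not.
\end{theorem}

A \emph{base matrix} is a sequence $(\A_\alpha)_{\alpha<\mathfrak h}$ of maximal almost disjoint (MAD) families on $\omega$ with two properties. First, for $\beta<\alpha$, each member of $\A_\alpha$ is almost contained in a member of $\A_\beta$. Second, each infinite subset of $\omega$ almost contains a member of some $\A_\alpha$. By the theorem of B. Balcar, J. Pelant and P. Simon \cite{BPS}, a base matrix exists in ZFC.

Let $\T$ be the disjoint union of the levels $\A_\alpha$. For $B\in\A_\beta$ and $A\in\A_\alpha$ write $B\preceq A$ if $\beta\le\alpha$ and $A\subset^*B$. Then $\T$ is a tree, each element has fewer than $\mathfrak h$ predecessors, and incomparable elements are almost disjoint.

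In this section we identify $D_n$ with the set of functions from $\{0,\dots,n-1\}$ to $\{0,1\}$. A \emph{window} is a function $H$, defined on an infinite subset of $\omega$, such that $H(n)\subset\{0,\dots,n-1\}$ and $|H(n)|\to\infty$. Write $H'\le H$ if $\dom H'\subset^*\dom H$ and $H'(n)\subset H(n)$ for all but finitely many $n\in\dom H'$. Put
\[
a(H)=\dom H\ \cup\bigcup_{n\in\dom H}\{d\in D_n:d\text{ is not constant on }H(n)\}.
\]
We have $e_n(a(H))\le2^{1-|H(n)|}$ for $n\in\dom H$, and $e_n(a(H))=0$ for all other $n$. So $a(H)$ is balanced. Moreover, $H'\le H$ implies $a(H')\subset^*a(H)$.

\begin{lemma}\label{lem:windows}
Assume that $\mathfrak p=\mathfrak h$ or $\mathfrak h<\mathfrak s$. There are a base matrix and windows $H_A$, $A\in\T$, with $\dom H_A=A$, such that:
\begin{enumerate}
\item for every $(d_n)\in\prod_nD_n$ and every infinite $C\subset\omega$ there is $B\in\T$ with $B\subset^*C$ such that $\{n:d_n\in a(H_A)\}$ is finite whenever $B\preceq A$;
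\item if $\mathfrak h=\mathfrak s$, then $B\preceq A$ implies $H_A\le H_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mathfrak h<\mathfrak s$. Take any base matrix. For $A=\{m_0<m_1<\dots\}\in\T$ put
\[
H_A(m_j)=\{m_i:j/2\le i<j\}.
\]
Given $(d_n)$ and $C$, color each pair $i<n$ from $C$ by $d_n(i)$. Let $C'\subset C$ be infinite and homogeneous, and choose $B\in\T$ with $B\subset^*C'$. If $B\preceq A$, then $\{n\}\cup H_A(n)\subset C'$ for almost all $n\in A$. For these $n$ the function $d_n$ is constant on $H_A(n)$. This gives (1).

Suppose now that $\mathfrak p=\mathfrak h=\mathfrak s$, and fix a base matrix $(\A'_\alpha)_{\alpha<\mathfrak h}$. We construct the levels $\A_\alpha$ and their windows by recursion, maintaining (2). At step $\alpha$, call a window $H$ \emph{suitable} if $\dom H$ is almost contained in a member of $\A'_\alpha$, and for each $\beta<\alpha$ there is $B_\beta\in\A_\beta$ with $H\le H_{B_\beta}$.

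We claim that every infinite $C\subset\omega$ contains the domain of a suitable window. Since $\alpha<\mathfrak h$, we may shrink $C$ so that it is almost contained in a member of $\A'_\alpha$ and in some $B_\beta\in\A_\beta$ for each $\beta<\alpha$. Let $Z$ be the countable set of pairs $(n,F)$ with $n\in C$ and $F\subset\{0,\dots,n-1\}$. Consider its subsets
\[
\{(n,F)\in Z:n\in B_\beta,\ F\subset H_{B_\beta}(n)\}\quad\text{and}\quad\{(n,F)\in Z:|F|\ge j\},
\]
where $\beta<\alpha$ and $j\in\omega$. By (2), any finitely many of them have infinite intersection. There are fewer than $\mathfrak p$ of them, so they have an infinite pseudointersection. Each $n$ occurs in only finitely many pairs. Selecting one pair for each $n$ occurring in the pseudointersection, we obtain a suitable window. This proves the claim.

By the claim, there is a MAD family consisting of domains of suitable windows. For each of its members fix such a window $H$, and take a MAD family of size $\mathfrak c$ on $\dom H$, indexed as $\{A_{\bar d}:\bar d=(d_n)\in\prod_nD_n\}$. For $n\in A_{\bar d}$, let $H_{A_{\bar d}}(n)$ be a subset of $H(n)$ of size at least $|H(n)|/2$ on which $d_n$ is constant. Let $\A_\alpha$ consist of all the sets $A_{\bar d}$ obtained in this way. It is a MAD family refining $\A'_\alpha$ and the earlier levels, and (2) is maintained.

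Given $\bar d$ and $C$, choose $\alpha$ and $A'\in\A'_\alpha$ with $A'\subset^*C$. One of the suitable windows $H$ used at step $\alpha$ has $\dom H\subset^*A'$. By (2), the corresponding set $B=A_{\bar d}$ satisfies (1). In particular, $(\A_\alpha)_{\alpha<\mathfrak h}$ is a base matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:seqcomp}]
Let $\B$ be generated by the finite sets and the sets $a(H_A)$, $A\in\T$, from Lemma \ref{lem:windows}. For every infinite $C\subset\omega$ there is $A\in\T$ such that $C\cap A$ and $C\setminus A$ are both infinite. Since $a(H_A)\cap\omega=A$, the set $C$ does not converge in $Y_\B$. By Proposition \ref{prop:equiv}, it suffices to prove that $K_\B$ is sequentially compact.

A one-to-one sequence converges if and only if each set $[a(H_A)]$ contains almost all or almost none of its terms. By the definition of $\mathfrak s$, this can be arranged for any family of fewer than $\mathfrak s$ elements $A$ by passing to a subsequence. It is enough to consider one-to-one sequences in $D$ and in $K_\B\setminus D$.

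A one-to-one sequence in $D$ has a subsequence of the form $(d_n)_{n\in C}$ with $d_n\in D_n$. Choose $d_n\in D_n$ arbitrarily for $n\notin C$, and take $B$ from Lemma \ref{lem:windows}(1). The set $\{d_n:n\in B\cap C\}$ has finite intersection with $a(H_A)$ if $B\preceq A$, and also if $A$ is incomparable with $B$. Fewer than $\mathfrak h\le\mathfrak s$ elements $A$ remain, so there is a convergent subsequence.

Now let $(p_j)$ be a one-to-one sequence of free ultrafilters. Each set $c_j=\{A\in\T:a(H_A)\in p_j\}$ is a chain in $\T$. If $\mathfrak h<\mathfrak s$, then $|\bigcup_jc_j|<\mathfrak s$ and we are done.

If $\mathfrak h=\mathfrak s$, the chains $c_j$ are downward closed by Lemma \ref{lem:windows}(2). By Ramsey's theorem, we may assume that the inclusion $c_i\cap c_j\subset c_k$ either holds for all $i<j<k$ or fails for all $i<j<k$. In the second case the sets $c_0\cap c_j$, $j\ge1$, would be strictly decreasing initial segments of the well-ordered set $c_0$, which is impossible. In the first case every $A$ belonging to two of the chains belongs to almost all of them. Hence $(p_j)$ converges.
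\end{proof}

Since $\mathfrak p=\mathfrak c$ implies both $\mathfrak p=\mathfrak h$ and $2^{\mathfrak t}>\mathfrak c$, Theorems \ref{th:Okunev} and \ref{th:seqcomp} give the following contrast.

\begin{corollary}
Assume $\mathfrak p=\mathfrak c$; for instance, assume CH or Martin's Axiom. Then, among compact spaces, sequentiality is preserved by $t$-equivalence, but sequential compactness is not preserved by $l$-equivalence.
\end{corollary}

Theorem \ref{th:seqcomp} does not cover the case $\mathfrak p<\mathfrak h=\mathfrak s$, and we leave it open.

\begin{problem}
Is there, in ZFC, a pair of $l$-equivalent compact spaces exactly one of which is sequentially compact?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Arh90} A. V. Arhangel'skii, \emph{Problems in $C_p$-theory}, in: Open Problems in Topology (J. van Mill and G. M. Reed, eds.), North-Holland, Amsterdam, 1990, 601--615.

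\bibitem{Arh92} A. V. Arhangel'skii, \emph{Topological Function Spaces}, Kluwer, Dordrecht, 1992.

\bibitem{BPS} B. Balcar, J. Pelant and P. Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{Bau} J. E. Baumgartner, \emph{Iterated forcing}, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge Univ. Press, 1983, 1--59.

\bibitem{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, Dordrecht, 2010, 395--489.

\bibitem{Dow} A. Dow, \emph{Compact C-closed spaces need not be sequential}, Acta Math. Hungar. \textbf{153} (2017), 1--15.

\bibitem{DP} P. Drygier and G. Plebanek, \emph{Compactifications of $\omega$ and the Banach space $c_0$}, Fund. Math. \textbf{237} (2017), 165--186.

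\bibitem{KL} J. K\c akol and A. Leiderman, \emph{Basic properties of $X$ for which the space $C_p(X)$ is distinguished}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021), 267--280.

\bibitem{Kop} S. Koppelberg, \emph{Minimally generated Boolean algebras}, Order \textbf{5} (1989), 393--406.

\bibitem{Kos} P. Koszmider, \emph{Forcing minimal extensions of Boolean algebras}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3073--3117.

\bibitem{Kunen} K. Kunen, \emph{Set Theory. An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{KT} K. Kunen and F. D. Tall, \emph{Between Martin's axiom and Souslin's hypothesis}, Fund. Math. \textbf{102} (1979), 173--181.

\bibitem{Ok90} O. Okunev, \emph{A method for constructing examples of $M$-equivalent spaces}, Topology Appl. \textbf{36} (1990), 157--171.

\bibitem{Ok02} O. Okunev, \emph{Tightness of compact spaces is preserved by the $t$-equivalence relation}, Comment. Math. Univ. Carolin. \textbf{43} (2002), 335--342.

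\end{thebibliography}
\end{document}
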